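\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\ext}{{\rm Ext}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}

\title[Boundary values on Teichm\"uller space]{Boundary values of holomorphic functions on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15; Secondary 30F60, 32A35, 32A40, 31C10}
\keywords{Teichm\"uller disk, Thurston boundary, Morera theorem, Hardy space, Herglotz formula}

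\begin{document}

\begin{abstract}
We determine which integrable functions on the Thurston boundary are boundary values of Hardy class holomorphic functions on Teichm\"uller space. They are the functions whose Morera integral vanishes along the boundary of almost every Teichm\"uller disk. It suffices to test the disks centered in any one open set, and a measure which passes the same test is absolutely continuous. We also prove a Herglotz formula for positive pluriharmonic functions. These results answer several problems of Miyachi. As an application, a measurable map of Thurston boundaries which preserves parametrized Teichm\"uller circles comes from a holomorphic isometric embedding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be an oriented surface of genus $g$ with $m$ punctures, and suppose that $n=3g-3+m\ge2$. Let $\T=\T(S)$ be its Teichm\"uller space and $\PMF$ the space of projective measured foliations. A non-zero integrable holomorphic quadratic differential $q$ at $x\in\T$ defines a Teichm\"uller disk $\Phi_q\colon\D\to\T$ with $\Phi_q(0)=x$. The directions of the radii of this disk form the \emph{Teichm\"uller circle}
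$$
c_q\colon\partial\D\to\PMF,\qquad c_q(e^{i\theta})=[v(e^{-i\theta}q)],
$$
where $v$ denotes the vertical foliation. We call $x$ the \emph{center} of $c_q$.

The map $q\mapsto[v(q)]$ identifies the unit sphere $\Sigma_x$ of differentials at $x$ with $\PMF$. Let $\mu_x$ be the Thurston probability measure on $\Sigma_x\cong\PMF$. For a holomorphic function $h$ on $\T$ and $1\le p<\infty$, put
$$
\|h\|_{p,x}^p=\sup_{0<r<1}\int_{\Sigma_x}|h(\Phi_q(r))|^p\,d\mu_x(q).
$$
The \emph{Hardy space} $H^p(\T)$ consists of those $h$ for which this is finite. We will see that it does not depend on $x$. As usual, $H^\infty(\T)$ is the space of bounded holomorphic functions. A function $f$ on $\PMF$ is the \emph{boundary function} of $h$ if, for every $x$, we have $h(\Phi_q(r))\to f([v(q)])$ as $r\to1$ for $\mu_x$-almost every $q\in\Sigma_x$. Our main result is the following.

\begin{theorem}[Morera theorem]\label{thm:main}
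Let $f\in L^1(\PMF)$ and let $U\subset\T$ be a non-empty open set. The following are equivalent.
\begin{enumerate}
\item $f$ is the boundary function of some $h\in H^1(\T)$.
\item For almost every differential $q$ based in $U$,
$$
\int_{\partial\D}f(c_q(\zeta))\,d\zeta=0 .
$$
\end{enumerate}
In this case $h(x)=\int f\,d\mu_x$. For $1\le p\le\infty$, the map $f\mapsto h$ is a bijection from the functions in $L^p(\PMF)$ satisfying {\rm(2)} onto $H^p(\T)$.
\end{theorem}

The set $U$ cannot be replaced by a single point $x$. Indeed, every real function on $\Sigma_x$ which is invariant under rotation passes the test at $x$.

\subsection{}
Improving a theorem of Tanigawa \cite{Ta}, Miyachi \cite{M1} showed that a holomorphic disk in $\T$ is determined by coarse boundary data on a set of positive measure. He later developed the boundary theory of functions on $\T$ itself. He found the Poisson kernel \cite{M3}, proved that bounded pluriharmonic functions have boundary functions \cite{M4}, and showed that they are the Poisson integrals of these \cite{M5}.

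These theorems recover a given function from its boundary values. The converse question is which boundary values occur. The closest earlier result is \cite[Corollary 1.1]{M3}, in which the data are assumed to be continuous at the uniquely ergodic points and their Poisson integral is assumed to be holomorphic. In \cite[\S1.5]{M6}, Miyachi asks for
\begin{itemize}
\item a characterization of the boundary functions of bounded holomorphic and pluriharmonic functions;
\item a theory of Hardy spaces;
\item Fourier coefficients and an F.~and M.~Riesz theorem for measures;
\item a Herglotz formula for positive pluriharmonic functions.
\end{itemize}
Theorem \ref{thm:main} settles the first problem for holomorphic functions and identifies the Hardy spaces. The next two theorems concern the rest.

\subsection{}
Fix $x_0\in\T$. For a finite complex Borel measure $\nu$ on $\PMF$, define measures $\nu_x$ and the \emph{Poisson integral} $\mathbb P[\nu]$ by
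\begin{equation}\label{eq:poisson}
d\nu_x=\left(\frac{\ext_{x_0}}{\ext_x}\right)^{n}d\nu,\qquad \mathbb P[\nu](x)=\nu_x(\PMF),
\end{equation}
where $\ext$ is extremal length. Regard $\nu_x$ as a measure on $\Sigma_x$. Its \emph{$k$-th Fourier coefficient} is the measure $\hat\nu_x(k)$ on $\Sigma_x$ given by
$$
\int\psi\,d\hat\nu_x(k)=\frac1{2\pi}\int_0^{2\pi}\!\!\int\psi(e^{i\theta}q)\,e^{-ik\theta}\,d\nu_x(q)\,d\theta .
$$

\begin{theorem}[F.~and M.~Riesz theorem]\label{thm:riesz}
Suppose that $\hat\nu_x(-1)=0$ for all $x$ in a non-empty open set. Then $\nu=f\mu_{x_0}$, where $f$ is the boundary function of an element of $H^1(\T)$.
\end{theorem}

We say that $\nu$ has the \emph{mean value property} if $\hat\nu_x(0)$ is a constant multiple of $\mu_x$ for every $x\in\T$. For $\nu=f\mu_{x_0}$, this says that $f$ has the same mean over almost all Teichm\"uller circles with a given center.

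\begin{theorem}[Herglotz formula]\label{thm:herglotz}
The Poisson integral is a bijection from the non-negative measures on $\PMF$ with the mean value property onto the non-negative pluriharmonic functions on $\T$. A function $f\in L^\infty(\PMF)$ is the boundary function of a bounded pluriharmonic function if and only if $f\mu_{x_0}$ has the mean value property.
\end{theorem}

The measure may give positive mass to non-filling foliations (\S\ref{subsec:example}). Thus it need not live on the set of ending laminations.

\subsection{}
We sketch the proof of Theorem \ref{thm:main}. When $n=1$, there is only one Teichm\"uller disk. The integral in (2) is then a non-zero multiple of the $\db$-derivative of the harmonic extension of $f$ at the center, and the theorem is classical.

When $n\ge2$, the harmonic extensions to different disks through a point need not agree at that point. They define a function $M_0(q)$ on the cotangent bundle of $\T$. In period coordinates $z$ on the principal stratum, the vertical foliation depends only on ${\rm Re}\,z$. For the Fourier coefficients $M_k(q)$ of $f\circ c_q$, this fact becomes the system
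$$
\partial M_k/\partial\bar z_j=\partial M_{k-1}/\partial z_j .
$$
Condition (2) says that $M_{-1}=0$, so $M_0$ is holomorphic. An estimate for short saddle connections shows that $M_0$ has no poles along the other strata. It is then constant on each projectivized cotangent space, and so it is a function on $\T$.

For smoothly bounded domains in $\C^n$, theorems of this type are due to Agranovskii and Semenov \cite{AS} and Globevnik and Stout \cite{GS}, among others. Lifts of extremal disks to the cotangent bundle are used for the same purpose in \cite{BTZ}. The system above is a form of John's equations for line integrals \cite{Jo}, and the passage to Fourier coefficients is in the spirit of \cite{GK}. Here period coordinates take the place of a smooth boundary.

\subsection{}
In \S\ref{subsec:rigidity} we deduce a rigidity theorem for measurable maps between Thurston boundaries. In \S\ref{subsec:CR} we show that, for bounded $f$, condition (2) is equivalent to the tangential Cauchy--Riemann equation of \cite{M3}. We also describe the non-negative measures whose Poisson integrals are bounded and pluriharmonic. Both topics are proposed in \cite[\S1.5]{M6}.

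We do not decide whether a non-zero singular complex measure can have vanishing Poisson integral. In particular, we do not prove Theorem \ref{thm:riesz} under the sole assumption that $\mathbb P[\nu]$ is holomorphic.

\section{Notation}

\subsection{Teichm\"uller space and measured foliations}
Let $d_T$ be the Teichm\"uller distance and $\Mod$ the mapping class group. Let $\Pi\colon\Q\to\T$ be the bundle of non-zero integrable holomorphic quadratic differentials. It is the holomorphic cotangent bundle with the zero section removed. Write $\Q_x$ for its fibers, and put $\MF^*=\MF-\{0\}$. The foliation $v(q)$ has transverse measure $|{\rm Re}\sqrt q|$.

By \cite{HM}, the map $(\Pi,v)\colon\Q\to\T\times\MF^*$ is a homeomorphism. We write $q_{F,x}$ for the differential corresponding to $(x,F)$. Then $\ext_x(F)=\|q_{F,x}\|$, and
\begin{equation}\label{eq:ext}
\ext_y(F)\le e^{2d_T(x,y)}\ext_x(F),\qquad i(F,G)^2\le\ext_x(F)\ext_x(G).
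\end{equation}
The second inequality is an equality when $F=v(q)$ and $G=v(-q)$ with $q\in\Q_x$. The map $q\mapsto(v(q),v(-q))$ is a homeomorphism from $\Q$ onto the set of pairs of foliations which fill $S$ \cite{GM}.

A measure $\nu$ on $\PMF$ corresponds to a unique Radon measure $\mathfrak m_\nu$ on $\MF^*$ which is homogeneous of degree $2n$ and satisfies
$$
\mathfrak m_\nu(\{F\mid [F]\in E,\ \ext_x(F)\le1\})=\nu_x(E)
$$
for all $x$ and all Borel sets $E$. The Thurston measure $\mu_{Th}$ of $\{\ext_x\le1\}$ does not depend on $x$ (Mirzakhani and Dumas; see \cite[Theorem 5.10]{Du} and \cite{M3}). We normalize it to be one. Then $\mu_x$ is the family \eqref{eq:poisson} which corresponds to $\mu_{Th}$.

For $\zeta\in\D$, let $q^\zeta\in\Q$ be obtained from $q$ by replacing its natural coordinates $w$ by $w+\zeta\bar w$. This is part of the continuous action of ${\rm GL}_2^+(\mathbb R)$ on $\Q$. We have
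\begin{equation}\label{eq:disk}
\Phi_q(\zeta)=\Pi(q^\zeta),\qquad
\Phi_q(re^{i\theta})=\Phi_{e^{-i\theta}q}(r),\qquad
c_{q^\zeta}(\xi)=c_q\Big(\frac{\xi+\zeta}{1+\bar\zeta\xi}\Big).
\end{equation}
By Teichm\"uller's theorem, $(q,r)\mapsto\Phi_q(r)$ is a homeomorphism from $\Sigma_x\times(0,1)$ onto $\T-\{x\}$.

\subsection{Period coordinates}\label{subsec:period}
We refer to \cite{MS}, \cite{Ve}, \cite[\S2]{ABEM} and \cite[\S5]{Du} for this material. The zeros of $q$ and the punctures are called the \emph{special points} of $q$. Saddle connections join special points. The \emph{principal stratum} $\PP\subset\Q$ consists of the differentials with simple zeros and with a pole at every puncture. Its complement $\DD$ is a proper analytic subset of $\Q$.

For $q\in\PP$, let $H\cong\mathbb R^{2n}$ be the anti-invariant first cohomology of the double cover on which $\sqrt q$ is single valued. Let $\langle\ ,\ \rangle$ be its intersection form. The class $z=a+ib=[\sqrt q]\in H\otimes\C$ gives holomorphic local coordinates on $\PP$, with real symplectic transition maps. The differentials $e^{i\theta}q$ and $q^\zeta$ have coordinates $e^{i\theta/2}z$ and $z+\zeta\bar z$. Let $V=da\,db$ be the Masur--Veech volume. It is invariant under the rotations $q\mapsto e^{i\theta}q$.

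A variation $\eta$ of $\sqrt q$ has infinitesimal Beltrami coefficient $\eta^{0,1}/\sqrt q$. Hence the pairing of $d\Pi(\eta)$ with a quadratic differential $q'$ is a fixed non-zero multiple of $\langle[q'/\sqrt q],\eta\rangle$ (cf.\ \cite{KW}). It follows that $\ker d\Pi=H^{1,0}$. It also follows that the tautological one-form of the cotangent bundle is
\begin{equation}\label{eq:taut}
\Theta=c\,\langle z,dz\rangle
\end{equation}
for a constant $c\ne0$. Since $d\Theta$ is a holomorphic symplectic form on all of $\Q$, \emph{the measure $V$ extends to a smooth positive volume on $\Q$}.

Triangulate $q\in\PP$ by saddle connections. The triangulation persists on a small coordinate neighborhood $A\times B=\{a+ib\}$ with $A$ and $B$ convex, which we call a \emph{box}. Two differentials in a box with the same $a$ are related by a piecewise affine homeomorphism which preserves the special points and the measured vertical foliation. Thus
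$$
v(a+ib)=\varphi(a).
$$
Since $H^{1,0}\cap iH=0$, the pair $(\Pi,a)$ is a smooth local coordinate system. So for small boxes $\varphi$ is a homeomorphism onto an open subset of $\MF^*$. With a suitable normalization of $da$, it carries $da$ to $\mu_{Th}$. Therefore, if $dx$ is a smooth volume on $\T$, then
\begin{equation}\label{eq:J}
V=J\,dx\otimes\mu_{Th}\quad\text{on }\PP\subset\T\times\MF^*,
\end{equation}
where $J=|\partial b/\partial x|$ is smooth and positive.

The form $\Theta$ vanishes on the fibers of $\Pi$. Hence on $\Q_x\cap\PP$ we have
\begin{equation}\label{eq:alpha}
\langle z,dz\rangle=0,\qquad 4\langle a,da\rangle=\langle z,d\bar z\rangle+\langle\bar z,dz\rangle .
\end{equation}
So $\langle a,da\rangle$ is invariant under rotation on each fiber. The same is then true of $\mu_{Th}$, as Dumas observed \cite{Du}, and hence of $J$.

\subsection{Degenerate differentials}
Let $Z=v(\DD)$. It is a $\sigma$-compact cone in $\MF^*$.

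\begin{lemma}\label{lem:fiber}
\begin{enumerate}
\item For each $F\in\MF^*$, we have $q_{F,x}\in\PP$ for almost every $x\in\T$.
\item Let $q\in\PP$ and $v(q)\in Z$. There is a path $q_s$, $0\le s<1$, in $\PP\cap v^{-1}(v(q))$ which starts at $q$ and converges in $\Q$, with the following property. Some vertical saddle connection of $q$ persists along the path, and its length has lower limit zero.
\item $\mu_{Th}(Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v(q)=F$. The completed universal cover of the flat surface projects to the $\mathbb R$-tree dual to $F$. The transverse measure of a flat geodesic equals the distance between the images of its endpoints. Special points go to branch points or to fixed points of peripheral elements. These form a countable set which depends only on $F$.

(1) It follows that the real parts of the saddle connections of $q$ lie in a countable set depending only on $F$. So $v^{-1}(F)$ meets a stratum of complex dimension $d$ inside countably many real submanifolds of dimension $d$. If the stratum is not principal, then $d<2n$. Since $\Pi$ is smooth on strata, these submanifolds have null image in $\T$.

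(2) The fiber $v^{-1}(v(q))$ is homeomorphic to $\T$. Take a path in it from $q$ to $\DD$, and stop at the first point $q_1\in\DD$. Covering the path by boxes, we see that for $s<1$ the finitely many vertical saddle connections persist and no new ones appear. Also, the distances in the tree between lifted special points are constant.

As $s\to1$, at least two special points tend to a common limit. Choose two of them, including the puncture if there is one. The arcs which join them in a small disk about the limit form a single homotopy class, and the flat length of this class tends to zero. Its transverse measure is constant, so it is zero. Thus its geodesic representative is a non-empty union of vertical saddle connections whose total length tends to zero.

(3) By (1), the sets $\varphi(A)$ cover $\MF^*$. By (2), $\varphi^{-1}(Z)$ is contained in the union of the rational hyperplanes of $H$.
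\end{proof}

In particular, $\mu_x$ is carried by $\Sigma_x\cap\PP$ and is invariant under rotation.

\begin{lemma}\label{lem:short}
Let $K\subset\Q$ be compact. Let $N_\delta$ be the set of $q\in K\cap\PP$ with a saddle connection of length at most $\delta$. For $f\in L^1(\PMF)$,
$$
\int_{N_\delta}|f([v(q)])|\,dV(q)=o(\delta)\qquad(\delta\to0).
$$
\end{lemma}

\begin{proof}
Give each $q\in K\cap\PP$ a Delaunay triangulation with vertices at the special points \cite[\S4]{MS}. A shortest saddle connection is one of its edges. All edges have length at most a constant $C$, because the flat diameter is bounded on $K$.

Only finitely many triangulations occur, up to isotopy fixing the punctures. Indeed, there are finitely many modulo $\Mod$. Fix a representative $\Delta$ and a finite filling system of simple closed curves. If $\gamma\Delta$ occurs for $q$, then the images of these curves under $\gamma$ have bounded $q$-length. Only finitely many curves have bounded length for some $q\in K$. So there are finitely many such $\gamma\in\Mod$.

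Fix one triangulation and use its edge vectors $z_e=a_e+ib_e$ as coordinates. Ignoring a null set, we may also fix the signs of all the $a_e$. Then $v(q)$ is given by the weights $|a_e|$ on a fixed dual train track, whose complementary regions are trigons and once-punctured monogons. The map $a\mapsto v(q)$ is therefore injective \cite[Theorem 2.7.4]{PH}. It preserves measure, since locally it is the map $\varphi$. Hence $f$ becomes an integrable function on the bounded set $A_0$ of those $a$ which occur. The set $\{|b|\le C',\ |b_e|\le\delta\}$ has volume $O(\delta)$. So the integral in question is bounded by finitely many terms of the form
$$
O(\delta)\int_{A_0\cap\{|a_e|\le\delta\}}|f|\,da=o(\delta).\qedhere
$$
\end{proof}

\section{Proof of the theorem}

\subsection{Fourier coefficients}
We identify a complex Radon measure $M$ on $\PP$ with the generalized function $M/V$. All generalized functions below are invariant under $q\mapsto tq$ for $t>0$. Put
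$$
M_k(q)=\frac1{2\pi}\int_0^{2\pi}M(e^{-i\theta}q)\,e^{-ik\theta}\,d\theta\qquad(k\in\mathbb Z).
$$
We call $M$ \emph{basic} if in every box it is independent of $b$. This means that $M=\mathfrak m\otimes db$ for a measure $\mathfrak m$ on $A$.

The \emph{lift} of a measure $\nu$ on $\PMF$ is the basic measure with $\varphi_*\mathfrak m=\mathfrak m_\nu$ in each box. In the notation of \eqref{eq:J}, it equals $J\,dx\otimes\mathfrak m_\nu$. It determines $\nu$, because the sets $\varphi(A)$ cover $\MF^*$. The lift of $f\mu_{x_0}$ is the function $M(q)=f([v(q)])$, and then $M_k(q)$ is the $k$-th Fourier coefficient of $f\circ c_q$.

Choose a real basis of $H$, and write $\partial_j=\partial/\partial z_j$ and $\db_j=\partial/\partial\bar z_j$.

\begin{proposition}\label{prop:CR}
The measure $M$ is basic if and only if
\begin{equation}\label{eq:CR}
\db_jM_k=\partial_jM_{k-1}\qquad\text{for all $j$ and $k$.}
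\end{equation}
In this case
\begin{equation}\label{eq:rec}
kM_k=\sum_j\bar z_j\,\partial_jM_{k-1},\qquad (1-k)M_{k-1}=\sum_jz_j\,\db_jM_k .
\end{equation}
In particular, on any open set $M_0$ determines all the $M_k$. If $M_{-1}=0$ on an open set, then on that set $M_0$ is holomorphic, $M_k=0$ for $k<0$, and $M_k$ is smooth for $k>0$.
\end{proposition}

\begin{proof}
Suppose that $M$ is basic. For fixed $\theta$, the generalized function $M^\theta(q)=M(e^{-i\theta}q)$ depends locally only on $e^{-i\theta/2}z+e^{i\theta/2}\bar z$. Hence $\db_jM^\theta=e^{i\theta}\partial_jM^\theta$. Integration against $e^{-ik\theta}$ gives \eqref{eq:CR}. Conversely, $M=\sum M_k$ in the sense of distributions. So \eqref{eq:CR} gives $\db_jM=\partial_jM$, that is, $\partial M/\partial b_j=0$.

We have $M_k(\lambda z)=(\bar\lambda/\lambda)^kM_k(z)$ for $\lambda\in\C^*$. Therefore $\sum\bar z_j\db_jM_k=kM_k$ and $\sum z_j\partial_jM_k=-kM_k$. Contracting \eqref{eq:CR} with $\bar z$ and with $z$ gives \eqref{eq:rec}. The remaining assertions follow from \eqref{eq:CR} with $k=0$ and from \eqref{eq:rec}.
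\end{proof}

Let $h$ be holomorphic on an open subset of $\T$. Over this set define $h_k$ by the Taylor expansion
$$
h(\Phi_q(\zeta))=(h\circ\Pi)(z+\zeta\bar z)=\sum_{k\ge0}h_k(q)\zeta^k,
$$
and put $h_k=0$ for $k<0$. The middle expression is annihilated by $\db_j-\zeta\partial_j$. So the $h_k$ satisfy \eqref{eq:CR}. They have the same homogeneity as the $M_k$, so they also satisfy \eqref{eq:rec}.

The next lemma passes between $\PP$, the spheres $\Sigma_x$, and $\PMF$.

\begin{lemma}\label{lem:pass}
\begin{enumerate}
\item A basic measure $M$ with $|M|(v^{-1}(Z))=0$ is the lift of a finite measure $\nu$ with $|\mathfrak m_\nu|(Z)=0$.
\item Let $M$ be the lift of $\nu$. Let $U\subset\T$ be open, and let $\chi$ be a continuous scale invariant function on $\PP\cap\Pi^{-1}(U)$. Then $M_k=\chi$ on this set if and only if $\hat\nu_x(k)=\chi\mu_x$ on $\Sigma_x\cap\PP$ for every $x\in U$.
\end{enumerate}
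\end{lemma}

\begin{proof}
(1) Each box gives a measure $\varphi_*\mathfrak m$ on $\varphi(A)$. Its germ at $F$ is locally constant along $v^{-1}(F)\cap\PP$. If $F\notin Z$, this set is the whole fiber, so it is connected. Thus two such measures agree near every point of their common domain which is not in $Z$. Both vanish on $Z$, so they agree. They glue to a Radon measure on $\MF^*$. It is homogeneous of degree $2n$ by scale invariance, so it has the form $\mathfrak m_\nu$.

(2) We have $M=J\,dx\otimes\mathfrak m_\nu$ and $V=J\,dx\otimes\mu_{Th}$, and $J$ is invariant under rotation. So $M_k=\chi$ means that $\int I_\psi(x)\,dx=0$ for all $\psi\in C_c(\PP\cap\Pi^{-1}(U))$, where
$$
I_\psi(x)=\frac1{2\pi}\int_0^{2\pi}\!\!\int\psi(e^{i\theta}q_{F,x})e^{-ik\theta}\,d\mathfrak m_\nu(F)\,d\theta-\int(\psi\chi)(q_{F,x})\,d\mu_{Th}(F).
$$
The function $I_\psi$ is continuous, and $\psi$ may be multiplied by any continuous function of $x$. So the condition is equivalent to $I_\psi(x)=0$ for all $\psi$ and all $x\in U$. By homogeneity this is the assertion.
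\end{proof}

\subsection{Hardy spaces}
We first identify $H^p(\T)$ with a Hardy space in the sense of Poletsky and Stessin. The computation is a version at finite radius of Miyachi's description of the pluriharmonic measure \cite{M3}.

\begin{proposition}\label{prop:base}
For $1\le p<\infty$ we have $\|h\|_{p,y}^p\le e^{2nd_T(x,y)}\|h\|_{p,x}^p$.
\end{proposition}

\begin{proof}
We use the following known results.
\begin{itemize}
\item The function $G_x=\log\tanh d_T(x,\cdot)$ is the pluricomplex Green function of the bounded hyperconvex domain $\T$ \cite{Kr,M2}.
\item The function $d_T(x,\cdot)$ is $C^2$ away from $x$ \cite{Re}. Its differential at $\Phi_q(r)$ is the real part of the covector $q^r/\|q^r\|$ \cite{Ea}.
\item Demailly's Monge--Amp\`ere measure on a level set of $G_x$ has mass $(2\pi)^n$. On a regular $C^2$ level set it is given by $d^cG_x\wedge(dd^cG_x)^{n-1}$ \cite{De1,De2}.
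\item For a continuous negative plurisubharmonic exhaustion $G$ and a plurisubharmonic $\phi\ge0$, let $\|\phi\|_G$ be the limit of the integrals of $\phi$ against the Demailly measures on the level sets of $G$. If $\beta G\le G'$ outside a compact set, where $\beta>0$, then $\|\phi\|_{G'}\le\beta^n\|\phi\|_G$ \cite[\S3]{PS}.
\end{itemize}

Fix $r$. The map $E(q)=\Phi_q(r)$ is a bijection from $\Sigma_x$ onto $\{G_x=\log r\}$. On $\Sigma_x$ we have $\|q^r\|=1-r^2$. By \eqref{eq:taut} and \eqref{eq:alpha}, the form $E^*\partial G_x$ on $\Sigma_x\cap\PP$ is a constant multiple of
$$
\langle z+r\bar z,\,dz+r\,d\bar z\rangle=4r\alpha,\qquad\text{where }\alpha=\langle a,da\rangle .
$$
So Demailly's measure pulls back to a constant multiple of $|\alpha\wedge(d\alpha)^{n-1}|$. This is proportional to the contraction of the volume $da$ with the radial vector field, and hence to $\mu_x$. The set $\Sigma_x\cap\DD$ is a finite union of manifolds of dimension at most $2n-3$, on each of which $E$ is smooth. Its image is therefore null. Comparing total masses, we find that Demailly's measure is $(2\pi)^nE_*\mu_x$.

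Thus $\|\,|h|^p\|_{G_x}=(2\pi)^n\|h\|^p_{p,x}$. For every $\beta>e^{2d_T(x,y)}$ we have $\beta G_x\le G_y$ outside a compact set. The proposition follows.
\end{proof}

For bounded functions, the existence of $h^*$ and the Poisson formula in the next statement are due to Miyachi \cite{M4,M5}.

\begin{proposition}\label{prop:fatou}
Every $h\in H^1(\T)$ has a boundary function $h^*\in L^1(\PMF)$. For every $x$ and $\mu_x$-almost every $q\in\Sigma_x$, the function $h\circ\Phi_q$ lies in $H^1(\D)$ and has boundary values $h^*\circ c_q$. Moreover,
$$
h(x)=\int h^*d\mu_x,\qquad\|h\|_{p,x}=\|h^*\|_{L^p(\mu_x)},\qquad\sup|h|=\|h^*\|_\infty .
$$
\end{proposition}

\begin{proof}
By rotation invariance and monotone convergence,
\begin{equation}\label{eq:slice}
\|h\|_{p,x}^p=\int_{\Sigma_x}\|h\circ\Phi_q\|^p_{H^p(\D)}\,d\mu_x(q).
\end{equation}
For $p=1$, this is locally bounded in $x$ by Proposition \ref{prop:base}. So $M(q)=\lim_{r\to1}h(\Phi_q(r))$ exists almost everywhere, is locally integrable on $\PP$, and satisfies $M_k=h_k$. It is basic by Proposition \ref{prop:CR}. Since $Z$ is null, Lemma \ref{lem:pass}(1) shows that $M(q)=h^*([v(q)])$ for some $h^*\in L^1(\PMF)$.

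By Lemma \ref{lem:pass}(2), for every $x$ and almost every $q\in\Sigma_x$ the Fourier coefficients of $h^*\circ c_q$ are the $h_k(q)$. This proves the first two assertions. The formulas follow from the case $k=0$, from \eqref{eq:slice}, and from the fact that these disks have dense union in $\T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:fatou}, it only remains to show that (2) implies (1). We may assume that $U$ is connected. Let $M(q)=f([v(q)])$. The hypothesis says that $M_{-1}=0$ over $U$.

\medskip\noindent\emph{Step 1: propagation along disks.}
By Proposition \ref{prop:CR}, $M_k=0$ over $U$ for all $k<0$. So $f\circ c_q\in H^1(\partial\D)$ for almost every $q$ over $U$. Put
$$
\Omega=\{q^\zeta\mid\Pi(q)\in U,\ \zeta\in\D\}.
$$
This is a connected open subset of $\Q$. The class $H^1(\partial\D)$ is M\"obius invariant, and each map $q\mapsto q^\zeta$ is a diffeomorphism of $\PP$. By \eqref{eq:disk}, we get $M_{-1}=0$ almost everywhere on $\Omega\cap\PP$. Hence $M_0$ is holomorphic on $\Omega\cap\PP$.

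\medskip\noindent\emph{Step 2: $M_0$ extends holomorphically to $\Omega$.}
Analytic sets of codimension at least two are removable. So it suffices to work near a smooth point $q_*$ of $\DD$ around which $\DD$ coincides with a stratum of codimension one. Take holomorphic coordinates $(t,w)$ on $\Q$ near $q_*$ with $\DD=\{t=0\}$.

We claim that special points collide only in pairs at $q_*$. A differential in $\PP$ has $s_0=4g-4+2m$ special points. A stratum with $s$ special points has dimension $2g-2+s$, or $2g-1+s$ if it consists of squares of one-forms. In the first case $s=s_0-1$, and the claim is clear. In the second case $s=s_0-2$, and every special point has even order. Each is then the limit of at least two special points, so $s_0\ge2s$. Since $s_0\ge4$, this forces $s_0=4$ and two pairs.

In a holomorphically varying local coordinate $\xi$ at such a collision, $q$ is a nowhere vanishing holomorphic multiple of
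$$
(\xi^2-\beta)\,d\xi^2\qquad\text{or}\qquad\frac{\xi-\beta}{\xi}\,d\xi^2 .
$$
Here $\beta(t,w)$ is holomorphic and vanishes on $\DD$. In both cases the segment between the two special points has flat length $O(|\beta|)=O(|t|)$.

Let $K$ be a compact rotation invariant set which contains our coordinate neighborhood. Then $\{0<|t|<\delta\}\subset N_{C\delta}$ for some $C$. The set $N_{C\delta}$ is invariant under rotation, and $V$ is comparable to Lebesgue measure in $(t,w)$. By Lemma \ref{lem:short},
$$
\int_{0<|t|<\delta}|M_0|\,dV\le\int_{N_{C\delta}}|M_0|\,dV\le\int_{N_{C\delta}}|M|\,dV=o(\delta).
$$
Write $M_0=\sum_{l\in\mathbb Z}C_l(w)t^l$. The mean of $|M_0|$ over $|t|=\rho$ is at least $|C_l(w)|\rho^l$. Therefore
$$
\int|C_l(w)|\,dw\cdot\int_0^\delta\rho^{\,l+1}d\rho=o(\delta).
$$
This forces $C_l=0$ for all $l\le-1$, so $M_0$ extends.

\medskip\noindent\emph{Step 3: descent to $\T$.}
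For $x\in U$, the function $M_0$ on $\Q_x$ is holomorphic and $\C^*$-invariant. It is therefore constant. So $M_0=h\circ\Pi$ over $U$ for a holomorphic function $h$ on $U$. By the identity theorem, the derivative of $M_0$ along the fibers of $\Pi$ vanishes on all of $\Omega$. Thus $M_0$ is locally on $\Omega$ the pullback of a holomorphic function.

Fix $x\in U$. The map $\Phi_q(r)\mapsto q^r$, where $q\in\Sigma_x$ and $0<r<1$, is a continuous section of $\Pi$ over $\T-\{x\}$ with values in $\Omega$. Hence the formula $h(\Phi_q(r))=M_0(q^r)$ extends $h$ holomorphically to $\T$.

By \eqref{eq:rec}, $M_k=h_k$ over $U$ for all $k$. By Lemma \ref{lem:pass}(2), for almost every $q\in\Sigma_x$ the function $h\circ\Phi_q$ is the Poisson extension of $f\circ c_q$. So $\|h\|_{1,x}=\|f\|_{L^1(\mu_x)}<\infty$ by \eqref{eq:slice}. Finally, $h^*=f$ by Proposition \ref{prop:fatou}. \qed

\subsection{Proof of Theorem \ref{thm:riesz}}
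Let $U$ be the open set, and let $M$ be the lift of $\nu$. By Lemma \ref{lem:pass}(2) and Proposition \ref{prop:CR}, all the $M_k$ are smooth over $U$, and they vanish there for $k<0$. Fix $x\in U$. On $\Sigma_x\cap\PP$ we have $\hat\nu_x(k)=M_k\mu_x$ for all $k$.

The series $\sum_{k\ge0}r^kM_k$ converges in $L^1(\mu_x)$ for $r<1$. Its sum is the density of the average of the rotations of $\nu_x|_\PP$ against the Poisson kernel. So its norm is at most $\|\nu_x\|$, and it tends weakly to $\nu_x|_\PP$ as $r\to1$. By monotone convergence, $\sum M_k(q)\zeta^k$ lies in $H^1(\D)$ for almost every $q$, and its norm is integrable in $q$. By dominated convergence, $\sum r^kM_k$ converges in $L^1(\mu_x)$ as $r\to1$.

Thus $\nu$ is absolutely continuous on the open set $\{[F]\mid q_{F,x}\in\PP\}$. By Lemma \ref{lem:fiber}(1), these sets cover $\PMF$ as $x$ runs over $U$. So $\nu=f\mu_{x_0}$, and Theorem \ref{thm:main} applies to $f$. \qed

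\subsection{Rigidity of Teichm\"uller circles}\label{subsec:rigidity}
Theorem \ref{thm:main} gives a measurable boundary version of Royden's theorem.

\begin{corollary}
Let $S'$ be a surface of finite type with $\dim_\C\T(S')\ge1$, and let $\psi\colon\PMF(S)\to\PMF(S')$ be a Borel map. Suppose that for almost every $q\in\Q(S)$ there is $q'\in\Q(S')$ such that $\psi\circ c_q=c_{q'}$ almost everywhere. Then there is a holomorphic isometric embedding $\Psi\colon\T(S)\to\T(S')$ with $\Psi\circ\Phi_q=\Phi_{q'}$ for almost every $q$. If $S'=S$ and $(g,m)\ne(1,2)$, then $\psi$ agrees almost everywhere with a mapping class.
\end{corollary}

\begin{proof}
Realize $\T(S')$ as a bounded domain in $\C^{n'}$ by a Bers embedding. If $F$ is minimal and filling, then all Teichm\"uller rays in the direction $F$ converge to one point $\Xi(F)$ of the Bers boundary, and $\Xi$ is continuous \cite[Proposition 2.1]{M4}. All but countably many points of a Teichm\"uller circle are minimal and filling. So $f=\Xi\circ\psi$ is defined almost everywhere, and $f\circ c_q$ is the boundary function of $\Phi_{q'}$ for almost every $q$.

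Apply Theorem \ref{thm:main} to the coordinates of $f$. We obtain a holomorphic map $\Psi\colon\T(S)\to\C^{n'}$ with $\Psi\circ\Phi_q=\Phi_{q'}$ for almost every $q$. Choose $x$ such that this holds for almost every $q\in\Sigma_x$. For a dense set of $y$, we have $\Psi(y)\in\T(S')$ and $d_T(\Psi(x),\Psi(y))=d_T(x,y)$. Closed balls in $\T(S')$ are compact, so $\Psi$ takes all its values in $\T(S')$. It preserves distance on a dense set of pairs, hence on all pairs.

If $S'=S$, the image of $\Psi$ is open and closed, so $\Psi$ is an automorphism. If also $(g,m)\ne(1,2)$, it is induced by some $\gamma\in\Mod$ \cite{Ro,EK}. Then $c_{q'}=\gamma\circ c_q$, and $\psi=\gamma$ almost everywhere.
\end{proof}

\section{Pluriharmonic functions and Poisson integrals}

\subsection{Proof of Theorem \ref{thm:herglotz}}
Suppose first that a complex measure $\nu$ has the mean value property. Let $M$ be its lift and let $u=\mathbb P[\nu]$, a continuous function. Then $\hat\nu_x(0)=u(x)\mu_x$, so $M_0=u\circ\Pi$ by Lemma \ref{lem:pass}(2). By Proposition \ref{prop:CR}, $u$ determines $\nu$.

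The two equations \eqref{eq:rec} with $k=1$, together with $\sum z_j\partial_jM_0=0$, give
$$
\sum_{j,l}\bar z_jz_l\,\partial_j\db_l(u\circ\Pi)=0 .
$$
Since $\Pi$ is holomorphic, the distributional Levi form of $u$ vanishes on the vector $d\Pi(\bar z)=\Phi_q'(0)$. This identity depends smoothly on the fiber coordinates, so it holds along every smooth local section of $\PP\to\T$. The vectors $\Phi_q'(0)$ with $q\in\Sigma_x\cap\PP$ are dense in the unit tangent sphere at $x$. So the values along $n^2$ suitable local sections determine the Levi form. Hence $u$ is pluriharmonic.

Conversely, let $u\ge0$ be pluriharmonic, and write $u=h+\bar h$ with $h$ holomorphic. The non-negative functions $q\mapsto u(\Phi_q(r))$ have rotation average $u\circ\Pi$. So they have locally bounded mass, and their Fourier coefficients converge as $r\to1$. They therefore converge weakly to a non-negative measure $M$ on $\PP$ with
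\begin{equation}\label{eq:uk}
M_0=u\circ\Pi,\qquad M_k=h_k,\quad M_{-k}=\overline{h_k}\qquad(k>0).
\end{equation}
These functions satisfy \eqref{eq:CR}, so $M$ is basic. To descend to $\PMF$, we must show that $M(v^{-1}(Z))=0$.

Let $e$ be a vertical saddle connection of $q\in\PP$, of length $|e|_q$. Take a box around $q$ in which $e$ persists with holonomy $a_e+ib_e$, and write $M=\mathfrak m\otimes db$. Let $W=\{a_e=0\}$, and let $\lambda$ be the Lebesgue measure on $W$ with $da=da_e\,d\lambda$. For a compact set $E\subset(A\cap W)\times B$, put $E_\varepsilon=\{e^{i\theta}q'\mid q'\in E,\ |\theta|<\varepsilon\}$. On $E$, rotation changes $a_e$ at speed $|b_e|/2$. Since $M$ is non-negative and has rotation average $u\circ\Pi$,
$$
\frac\varepsilon\pi M(E)\le\int_{E_\varepsilon}u\circ\Pi\,dV\le\varepsilon\int_E(u\circ\Pi)\,|b_e|\,d\lambda\,db+o(\varepsilon).
$$
Let $\rho(q,e)$ be the infimum of the constants $C$ such that $\mathfrak m|_W\le C\lambda$ on some neighborhood of $a(q)$. Letting $\varepsilon\to0$, we obtain
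\begin{equation}\label{eq:wall}
\rho(q,e)\le\pi\,u(\Pi(q))\,|e|_q .
\end{equation}

None of $\mathfrak m$, $W$ and $\lambda$ depends on $b$. So $\rho(q,e)$ is constant along any path in $\PP$ on which $v$ is constant. Suppose that $v(q)\in Z$, and take $e$ and the path from Lemma \ref{lem:fiber}(2). The function $u\circ\Pi$ is bounded on this path, so \eqref{eq:wall} gives $\rho(q,e)=0$.

Thus, in any box, each point of $\varphi^{-1}(Z)$ lies on a rational hyperplane $W$ in such a way that, for every $C>0$, the inequality $\mathfrak m|_W\le C\lambda$ holds near that point. For a fixed $W$, the set of such points has measure at most $C\lambda(A\cap W)$ for every $C>0$. So it is $\mathfrak m$-null. There are countably many $W$, and hence $M(v^{-1}(Z))=0$.

By Lemma \ref{lem:pass}(1), $M$ is the lift of a measure $\nu\ge0$, and each $\nu_x$ is carried by $\Sigma_x\cap\PP$. By Lemma \ref{lem:pass}(2), $\hat\nu_x(0)=u(x)\mu_x$ for every $x$. So $\nu$ has the mean value property and $\mathbb P[\nu]=u$. This proves the first assertion.

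For the second, we may take real and imaginary parts and add constants, so that all functions are non-negative. In the correspondence just established, $u$ is bounded if and only if $\nu=f\mu_{x_0}$ with $f$ bounded. In that case \eqref{eq:uk} and Lemma \ref{lem:pass}(2) show that $u\circ\Phi_q$ is the Poisson extension of $f\circ c_q$, for every $x$ and almost every $q\in\Sigma_x$. So $f$ is the boundary function of $u$. \qed

\subsection{An example}\label{subsec:example}
Let $g\ge1$. Let $\tau$ be the period matrix of the compactified surface, for a canonical homology basis whose first $A$-cycle is a simple closed curve $\alpha$. The positive pluriharmonic function $u={\rm Im}\,\tau_{11}$ is the area of a holomorphic one-form with period one on $\alpha$. So it is at least the modulus of any annulus with core $\alpha$.

If $q$ has a vertical cylinder with core $\alpha$, then $u(\Phi_q(r))\ge c(1+r)/(1-r)$ for some $c>0$. Thus the classical Herglotz measure of $u\circ\Phi_q$ has an atom at $1$. The differentials which have a cylinder with core $\alpha$ in some direction form a non-empty open subset of $\PP$. Hence the measure of $u$ in Theorem \ref{thm:herglotz} gives positive mass to $\{[F]\mid i(F,\alpha)=0\}$.

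\subsection{The tangential Cauchy--Riemann equation}\label{subsec:CR}
The equation of \cite{M3} is $\db\,\mathbb P[f\mu_{x_0}]=0$ on $\T$. To compare it with Theorem \ref{thm:main}, we must recover $f$ from its Poisson integral. The argument follows the pattern of Sullivan's shadow lemma \cite{Su}. Its compactness step is of the kind used in \cite{Kl}.

\begin{proposition}\label{prop:inj}
If $\mathbb P[\nu]\equiv0$, then $\nu$ is singular with respect to the Thurston measure.
\end{proposition}

\begin{proof}
Let $g_t$ be the Teichm\"uller flow on differentials of norm one. Modulo $\Mod$, it preserves a finite measure in the Lebesgue class and is mixing. Almost every $H\in\MF^*$ is filling and uniquely ergodic, so that $i(H,G)=0$ only for $G$ proportional to $H$. We call such $H$ \emph{generic}. For these facts see \cite{Ma,Ve}.

Choose a compact set $K$ of unit differentials, of positive measure, such that $v(-q)$ is generic for all $q\in K$. For $L>0$, let $B_L$ be the set of $q$ with the following property: for every integer $j\ge0$, there is an integer $k\in[j+2,\,3j/2+L]$ with $g_{-k}q\in\Mod\cdot K$. By the ergodic theorem, $B_L$ has positive measure for some $L$, which we fix.

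For a basepoint $x$, represent points of $\PMF$ by foliations with $\ext_x=1$, and put $y(F,t)=\Pi(g_tq_{F,x})$. Then $\ext_{y(F,t)}(F)=e^{-2t}$. Let $E_t=\{F\mid g_tq_{F,x}\in B_L\}$. By the ergodic theorem and Fubini's theorem, we can choose $x$ so that almost every $F$ belongs to $E_t$ for a set of $t\in\mathbb N$ of a fixed density $\kappa>0$.

\medskip\noindent\emph{Step 1.} There is $R>0$ such that, whenever $s\ge0$ and $g_sq_{F,x}\in\Mod\cdot K$, every $G$ satisfies
\begin{equation}\label{eq:dich}
d_T(y(F,s),y(G,s))\le R\quad\text{or}\quad4\,i(F,G)^2\ge\ext_{y(F,s)}(F)\,\ext_{y(F,s)}(G).
\end{equation}

Otherwise there is a sequence of counterexamples with $R\to\infty$, and hence with times $s_j\to\infty$. Translate them by mapping classes and pass to a subsequence. The differentials at time $s_j$ become $q_j\to q$ in $K$, based at points $y_j$, and $x$ becomes $x_j$. In this step we normalize foliations by $\ext_{y_j}=1$. We may assume that $G_j\to G$. Put $H_j=v(-q_j)$ and $H=v(-q)$.

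We have $i(v(q),G)\le1/2$ and $i(v(q),H)=1$. So $G\ne H$, and $G$ and $H$ fill $S$. Since $\ext_{x_j}(H_j)=e^{-2s_j}$, inequality \eqref{eq:ext} gives $\ext_{x_j}(G_j)\to\infty$. Let $H_j'$ be the normalized horizontal foliation of $q_{G_j,x_j}$. Then
$$
\ext_{x_j}(G_j)\,\ext_{x_j}(H'_j)=i(G_j,H_j')^2\le1 .
$$
So $\ext_{x_j}(H_j')\to0$. Hence $i(H_j,H_j')\to0$, and $H_j'\to H$ because $H$ is generic.

The differentials with foliations $(G_j,H_j')$ therefore converge, and so do their basepoints $w_j$. The point $w_j$ lies on the Teichm\"uller line through $x_j$ in the direction $G_j$. For large $j$ it lies on the forward ray, since $\ext_{w_j}(G_j)$ is bounded. Also $|d_T(x_j,w_j)-s_j|\le d_T(w_j,y_j)$. So the point of this ray at time $s_j$ is within $2d_T(w_j,y_j)$ of $y_j$. This distance is bounded, which is a contradiction.

\medskip\noindent\emph{Step 2.} There is a constant $C$ such that
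\begin{equation}\label{eq:kernel}
\int_{E_t}\ext_{y(F,t)}(G)^{-n}\,d\mu_x(F)\le C\qquad\text{for all $G$ and all $t\in\mathbb N$.}
\end{equation}

On the set of $F$ which satisfy the first alternative in \eqref{eq:dich}, we have $d\mu_{y(G,s)}/d\mu_x\ge e^{2n(s-R)}$. So this set has $\mu_x$-measure at most $e^{2n(R-s)}$. By \eqref{eq:ext}, the second alternative implies
$$
\ext_{y(F,t)}(G)\ge e^{2t}\,i(F,G)^2\ge\tfrac14e^{2t-4s}.
$$
Partition $E_t$ into the sets $E_{t,j}$, $j\ge0$, on which
$$
e^{-2t+4j}\le\ext_{y(F,t)}(G)<e^{-2t+4j+4}.
$$
Suppose that $t>3j/2+L$ and $F\in E_{t,j}$. Then \eqref{eq:dich} applies at some integer $s\in[t-3j/2-L,\ t-j-2]$, and there the second alternative is impossible. Summing over $s$, we get $\mu_x(E_{t,j})\le C'e^{-2nt+3nj}$. For a suitable $C'$ this bound is trivial when $t\le3j/2+L$. So $E_{t,j}$ contributes at most $C'e^{-nj}$ to the integral, and \eqref{eq:kernel} follows.

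\medskip\noindent\emph{Step 3.}
Let $f\mu_x$ be the absolutely continuous part of $\nu_x$, and let $\varepsilon>0$. Write $\nu_x=\phi\mu_x+\nu'+\nu''$. Here $\phi$ is continuous with $\|f-\phi\|_1<\varepsilon$, the measure $\nu'$ is supported on a compact null set, and $\|\nu''\|<\varepsilon$.

The kernel $\ext_{y(F,t)}(G)^{-n}$ has $\mu_x$-integral one in $G$, and it is at most $e^{-2nt}\,i(F,G)^{-2n}$. So for generic $F$ outside the support of $\nu'$, its integral against $\phi\mu_x+\nu'$ tends to $\phi(F)$. Its integral against $\nu_x$ is zero. By \eqref{eq:kernel},
$$
\limsup_{t\to\infty}\int_{E_t}\min(|\phi|,1)\,d\mu_x\le C\varepsilon .
$$
Averaging over $t$ gives $\kappa\int\min(|\phi|,1)\,d\mu_x\le C\varepsilon$. Letting $\varepsilon\to0$, we conclude that $f=0$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item A function $f\in L^\infty(\PMF)$ satisfies $\db\,\mathbb P[f\mu_{x_0}]=0$ on $\T$ if and only if it satisfies the conditions of Theorem \ref{thm:main}.
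\item A non-negative measure has a bounded pluriharmonic Poisson integral if and only if it has a bounded density and the mean value property.
\end{enumerate}
\end{corollary}

\begin{proof}
The ``if'' parts are contained in Theorems \ref{thm:main} and \ref{thm:herglotz}. Suppose that $u=\mathbb P[\nu]$ is bounded and pluriharmonic, with boundary function $u^*$. Then $\nu-u^*\mu_{x_0}$ has zero Poisson integral, so it is singular by Proposition \ref{prop:inj}. If $\nu=f\mu_{x_0}$, this gives $f=u^*$, which proves (1). If $\nu\ge0$, the difference is the singular part of $\nu$. It is non-negative and has total mass zero. So $\nu=u^*\mu_{x_0}$, and (2) follows from Theorem \ref{thm:herglotz}.
\end{proof}

\end{document}
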